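\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\M}{\mathsf{M}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\ch}{Ch}
\DeclareMathOperator{\Res}{Res}

\title[Formal weights and Fujita's conjecture]{Formal weights and Fujita's conjecture on compactifications of homology cells}
\author{Claude}
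\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be a compact K\"ahler manifold of complex dimension $n$, and $\D$ a smooth connected divisor whose complement has the integral homology of a point. A conjecture of Fujita predicts that $\M$ is $\C P^n$ and $\D$ is a hyperplane. Li and Peternell proved it when $n+1$ is not divisible by $4$. We prove it when $n+1$ is not divisible by $128$, hence for every $n\leq 126$.

Although there is no circle action, we attach to $\M$ a system of formal weights with $2$-adic multiplicities. The identity which computes $\cc_1\cc_{n-1}$ from the Hirzebruch genus, together with the first derivatives of this genus at the signature, yields linear and quadratic relations among the weights. For a counterexample these relations are incompatible unless $128$ divides $n+1$. That case remains open.
\end{abstract}
\maketitle

\tableofcontents

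\section{Introduction}

A classical problem in complex geometry is to recognize $\C P^n$ from topological data. One version of it concerns the decomposition of $\C P^n$ into a hyperplane and a cell. Call a complex manifold a \emph{homology cell} if it has the integral homology of a point.

\begin{question}\label{q}
Let $\M$ be a compact connected K\"ahler manifold of complex dimension $n$, and let $\D\subset\M$ be a smooth connected divisor such that $\M\setminus\D$ is a homology cell. Is $(\M,\D)$ isomorphic to $\C P^n$ with a hyperplane?
\end{question}

This goes back to work of Van de Ven \cite{V}. In 1980 Fujita \cite{F} conjectured that the answer is always affirmative, and proved it for $n\leq 5$. The theorem of Libgober and Wood on homotopy projective spaces of dimension six \cite{LW}, applied to $\M$ or to $\D$, covers $n=6$ and $n=7$ (see also \cite{De}). When the complement is biholomorphic to $\C^n$, the question was settled by C.~Li and Zhou \cite{LZ} using symplectic homology (see \cite{GaS} for orbifold versions). For arbitrary homology cells, the best result that we know of is due to P.~Li and Peternell \cite{LP}, who extended Peternell's argument for even $n$ \cite{P}: \emph{the answer is affirmative if $n+1$ is not divisible by $4$}.

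Their proof uses the fact, discovered by Libgober and Wood, that the Hirzebruch genus determines the Chern number $\cc_1\cc_{n-1}$. If $x$ is the class of $\D$, this leaves two possibilities,
$$
\cc_1(\M)=(n+1)\,x\qquad\text{or}\qquad \cc_1(\M)=\frac{n+1}{2}\,x .
$$
The first one characterizes $\C P^n$. The second is excluded by a parity argument, except when $4$ divides $n+1$.

Godinho and Sabatini \cite{GS} showed how to extract much more from the same Chern number in the presence of a circle action. They compute it twice, from the second derivative of the Hirzebruch genus and from the isotropy weights, and use the comparison to obtain relations among the weights. In this paper we follow that plan, with a substitute for the missing action. We show that, up to a term of top degree, the Chern character of $T\M\oplus\C$ is a finite sum $\sum_j m_je^{jx}$. We call the integers $j$ \emph{formal weights}. Their multiplicities $m_j$ are $2$-adic integers, and the even weights of each $2$-adic valuation have total multiplicity zero. Both $\cc_1$ and $\cc_{n-1}$ can be expressed in terms of these weights, and so can the derivatives of the Hirzebruch genus at $y=1$. This leads to the following result, for which no integrability is needed.

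\begin{thm}\label{thmA}
Let $\M$ be a closed connected almost complex manifold of real dimension $2n$. Let $\D\subset \M$ be a closed almost complex submanifold of real codimension two, with dual class $x$. Suppose that
\begin{itemize}
\item[(i)] $H^*(\M;\Z)=\Z[x]/(x^{n+1})$ and $\int_\M x^n=1$;
\item[(ii)] $\chi_y(\M)=\chi_y(\C P^n)$ and $\chi_y(\D)=\chi_y(\C P^{n-1})$.
\end{itemize}
If $n+1$ is not divisible by $128$, then $\cc_1(\M)=(n+1)x$.
\end{thm}

In the K\"ahler case we obtain our main theorem.

\begin{thm}\label{main}
Let $\M$ be a compact connected K\"ahler manifold of complex dimension $n$, and let $\D\subset\M$ be a smooth connected divisor such that $\M\setminus\D$ is a homology cell. If $n+1$ is not divisible by $128$, then $\M$ is biholomorphic to $\C P^n$ and $\D$ is a hyperplane.
\end{thm}

\begin{corollary}\label{cor}
Fujita's conjecture holds for all $n\leq 126$. In these dimensions $\C^n$ is the only homology cell, and in particular the only contractible complex manifold, which has a K\"ahler compactification by a smooth connected divisor.
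\end{corollary}

The first dimension not covered by the earlier results was $n=11$. We do not prove the whole conjecture: the dimensions $n\equiv -1\pmod{128}$ are left open (see Remark~\ref{limit}).

The article is organized as follows. Section~\ref{BM} collects what we need about homology cells, the Hirzebruch genus and $2$-adic power series. In Section~\ref{c1} we recall the argument of \cite{LP,P}, which reduces the problem to what we call exceptional pairs. In Section~\ref{dw} we construct the formal weights (Proposition~\ref{weights}) and estimate the power series associated to them. In Section~\ref{rel} we derive the relations which the weights satisfy. Section~\ref{res} shows that an exceptional pair has $n+1$ divisible first by $32$ and then by $128$, and ends with the proofs of the results stated above.

\section{Background material}\label{BM}

Throughout the paper we write $N=n+1$.

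\subsection{Compactifications of homology cells}
(More details can be found in \cite{F,LP}.) The following facts are well known.

\begin{lemma}\label{cell}
Let $(\M,\D)$ be as in Question~\ref{q}. Then $\D$ is ample, and conditions \emph{(i)} and \emph{(ii)} of Theorem~\ref{thmA} hold.
\end{lemma}
\begin{proof}
We use integer coefficients. By duality, $H^k(\M,\D)\cong H_{2n-k}(\M\setminus\D)=0$ for $k<2n$. So the restriction $H^k(\M)\to H^k(\D)$ is bijective for $k\leq 2n-2$. By the exact sequence of $(\M,\M\setminus\D)$, the Gysin map $H^k(\D)\to H^{k+2}(\M)$ is bijective for $k\geq -1$. The composition of these two maps is multiplication by $x$. Hence $H^*(\M)=\Z[x]/(x^{n+1})$ and $H^*(\D)=\Z[x]/(x^n)$.

A K\"ahler class has the form $\lambda x$, and both $\lambda^n\int_\M x^n$ and $\lambda^{n-1}\int_\M x^n=\int_\D(\lambda x)^{n-1}$ are positive. Thus $\lambda>0$, $\int_\M x^n=1$ and $\D$ is ample. Since $x^k$ is of type $(k,k)$, the manifolds $\M$ and $\D$ have the Hodge numbers of projective spaces, which gives (ii).
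\end{proof}

We will also use the theorem of Kobayashi and Ochiai \cite{KO}: \emph{if $\LL$ is an ample line bundle on a compact complex $n$-fold $\M$ and $\cc_1(\M)=(n+1)\cc_1(\LL)$, then $(\M,\LL)\cong(\C P^n,\mathcal{O}(1))$.}

\subsection{The Hirzebruch genus}
(See \cite{Hi} and \cite[Section 3]{GS}.) Let $\M$ be a closed almost complex manifold with Chern roots $x_1,\ldots,x_n$. Its Hirzebruch genus is
$$
\chi_y(\M)=\int_\M\prod_{i=1}^n\frac{x_i(1+ye^{-x_i})}{1-e^{-x_i}} .
$$
At $y=-1$ we have $\chi_{-1}(\M)=\int_\M\cc_n$ and, by \cite{LW} or the proof of \cite[Theorem 1.2]{GS},
\begin{equation}\label{LW}
\frac{d^2\chi_y(\M)}{dy^2}\Big|_{y=-1}=\frac16\int_\M\cc_1\cc_{n-1}+\frac{3n^2-5n}{12}\int_\M\cc_n .
\end{equation}
Near $y=1$ it is convenient to put $\sigma=(1-y)/(1+y)$. Then
\begin{equation}\label{sigma}
\chi_y(\M)=(1+y)^n\int_\M\prod_{i=1}^n\Phi(x_i/2),\qquad \Phi(\xi)=\frac{\xi}{\tanh\xi}\,(1+\sigma\tanh\xi).
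\end{equation}

Let $t=\tanh\xi$ and $w=\sinh^2\xi$. For a power series $f=\sum_kf_kw^k$ and an integer $m\geq0$, define
$$
\br{f}_m=\sum_k\binom mk f_k .
$$
Since $d\xi=dt/(1-t^2)$ and $w=t^2/(1-t^2)$, we have
\begin{equation}\label{residue}
\Res_{\xi=0}\;t^{-2m-1}f(w)\,d\xi=\br{f}_m .
\end{equation}

\subsection{$2$-adic power series}
(See \cite{W} for background.) We denote by $\Z_2$ the ring of $2$-adic integers and by $v$ its valuation. All congruences are taken in $\Z_2$, and coefficient by coefficient for power series. If $f$ is a power series over $\Z_2$ with odd constant term and $m\in\Z_2$, then $f^m=\sum_i\binom mi(f-1)^i$ is well defined and obeys the usual laws of exponents.

For $d\geq0$ let
$$
\A_d=\Big\{\sum_kf_kw^k\in\Z_2[[w]]\;\Big|\; v(f_k)\geq\frac{k-d}{2}\ \text{ for all }k\Big\}.
$$
These series converge on the closed unit disc, and in particular at $w=-1$. We will constantly use the inclusions
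$$
\A_d\,\A_e\subset\A_{d+e}\qquad\text{and}\qquad 2\A_{d+2}\subset\A_d .
$$
The next lemma localizes the residues \eqref{residue} at the point $w=-1$, up to a small error.

\begin{lemma}\label{loc}
Let $h$ be a positive even integer.
\begin{itemize}
\item[(1)] The congruences
$$
\br{f}_{h-1}\equiv f(-1),\qquad \br{f}_{h-2}\equiv f(-1)-f'(-1)
$$
hold modulo $h$ if $f\in\A_1$, and modulo $h/2$ if $f\in\A_3$.
\item[(2)] If $f\in\A_2$, then $\br{f/(1+w)}_{h-1}\equiv f'(-1)\pmod h$.
\end{itemize}
\end{lemma}
\begin{proof}
For $k\geq1$ we have $\binom{h-i}{k}-\binom{-i}{k}=\sum_{l=1}^k\binom hl\binom{-i}{k-l}$. Since $v\big(\binom hl\big)\geq v(h)-v(l)$, this number has valuation at least $v(h)-\lfloor\log_2k\rfloor$. If $f\in\A_1$, then $v(f_k)\geq\lfloor k/2\rfloor\geq\lfloor\log_2k\rfloor$. Hence $\br{f}_{h-i}\equiv\sum_k\binom{-i}{k}f_k \pmod h$, and for $i=1,2$ this is (1). If $f\in\A_3$, apply the same argument to $2f$.

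For (2), note that $\br{1/(1+w)}_{h-1}=0$. So we may replace $f/(1+w)$ by $(f-f(-1))/(1+w)$, which belongs to $\A_1$ and takes the value $f'(-1)$ at $-1$.
\end{proof}

\section{The Chern number $\cc_1\cc_{n-1}$ of a pair}\label{c1}

Let $(\M,\D)$ satisfy conditions (i) and (ii) of Theorem~\ref{thmA}. Write $\cc_k(\M)=C_kx^k$, and let $\LL$ be the line bundle with $\cc_1(\LL)=x$. The following is the argument of \cite{LP,P}, which we include for completeness.

\begin{prop}\label{dich}
Either $C_1=N$, or
\begin{equation}\label{exc}
C_1=\frac N2,\qquad C_{n-1}=N(N-1),\qquad 4\mid N,\qquad N\geq8 .
\end{equation}
\end{prop}
\begin{proof}
The case $n=1$ is clear, so let $n\geq2$. We have $\cc(\M)|_\D=(1+x)\,\cc(\D)$ and $\int_\D\cc_{n-1}(\D)=n$. Therefore
$$
\cc_1(\D)=(C_1-1)x\qquad\text{and}\qquad\cc_{n-2}(\D)=(C_{n-1}-n)x^{n-2}.
$$
Applying \eqref{LW} to $\M$ and to $\D$ gives
$$
C_1C_{n-1}=\tfrac12nN^2\qquad\text{and}\qquad (C_1-1)(C_{n-1}-n)=\tfrac12(n-1)n^2 .
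$$
So the numbers $nC_1$ and $C_{n-1}$ have product $\frac12n^2N^2$ and sum $\frac32nN$. They are thus $nN$ and $nN/2$, in some order.

Suppose that $C_1=N/2$. By Wu's formula $C_1x^n\equiv Sq^2(x^{n-1})=(n-1)x^n$ modulo $2$. Hence $N/2\equiv N\pmod 2$, that is, $4\mid N$. If $n=3$, the two expressions above for $\cc_1(\D)$ give $x=9x$, which is impossible.
\end{proof}

\begin{defin}
The pair $(\M,\D)$ is called \textbf{exceptional} if it satisfies \eqref{exc}.
\end{defin}

\begin{exm}
Let $n$ be even, and let $\D$ be a smooth quadric in $\M=\C P^n$. Then (ii) holds and $\cc_1(\M)=\frac N2x$, but $\int_\M x^n=2^n$. So the second value of $C_1$ does occur if (i) is only required over the rationals.
\end{exm}

From now on, until the proofs at the end of Section~\ref{res}, $(\M,\D)$ is an exceptional pair and $h=N/2$. Note that $h$ is even.

\section{Defining the weights}\label{dw}

\subsection{The formal weights of $\M$}
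The next proposition is a form of the $2$-primary description of fibre homotopically trivial bundles over projective spaces, due to Adams and Walker \cite{Ad,AW}. We give a direct proof of the statement that we need.

\begin{prop}\label{weights}
There exist $c\in\Z_2$ and numbers $m_j\in\Z_2$, for $j\in\Z\setminus\{0\}$, almost all zero, such that
\begin{equation}\label{chT}
\ch(T\M)+1=\sum_jm_je^{jx}+c\,x^n
\end{equation}
and
\begin{equation}\label{shell}
\sum_{j\ \mathrm{odd}}m_j=N,\qquad\qquad \sum_{v(j)=b}m_j=0\quad\text{for every } b\geq1 .
\end{equation}
\end{prop}
\begin{proof}
Put $Y_j=e^{jx}+e^{-jx}-2$ and $Y=Y_1$. For each $k$, the series $Y_1,\ldots,Y_k$ and $Y,\ldots,Y^k$ span the same $\Z$-module. The $\hat A$-class of $\M$ is even in $x$, so we can write
$$
\hat A(\M)=\hat A_0\,U,\qquad \hat A_0=\Big(\frac{x/2}{\sinh(x/2)}\Big)^N,\qquad U=1+u_1Y+\cdots+u_{h-1}Y^{h-1}.
$$
Since $C_1$ is even, $\int_\M e^{kx}\hat A(\M)$ is the index of $\LL^{k-C_1/2}$, hence an integer for all $k\in\Z$ \cite{AS}. The same statement for $\C P^n$ shows that $\int_\M e^{kx}\hat A_0\in\Z$. Therefore the integer $\int_\M(e^x-1)Y^{h-1-k}\hat A(\M)$ equals $u_k$ plus an integral combination of $1,u_1,\ldots,u_{k-1}$. By induction all the $u_k$ are integers.

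The $\hat A$-class of $\LL^j-\LL^{3j}$ is
$$
\frac{\sinh(3jx/2)}{3\sinh(jx/2)}=1+\frac{Y_j}{3}=\exp\Big(\sum_{i\geq1}(9^i-1)\frac{B_{2i}}{2i}\frac{(jx)^{2i}}{(2i)!}\Big),
$$
where the $B_{2i}$ are the Bernoulli numbers. Write $Y^k=\sum_{j=1}^kn_{kj}Y_j$. Then $2\sum_jn_{kj}j^{2i}/(2i)!$ is $0$ for $1\leq i<k$ and $1$ for $i=k$. Consequently
$$
R_k:=\prod_j\Big(1+\frac{Y_j}3\Big)^{n_{kj}}=1+\frac{(9^k-1)B_{2k}}{4k}\,Y^k+\cdots\ \in\Z_2[[Y]] .
$$
We have $v(9^k-1)=3+v(k)$, and $v(B_{2k})=-1$ by the von Staudt--Clausen theorem. So the coefficient of $Y^k$ is a unit, and $U$ is a product of powers of $R_1,\ldots,R_{h-1}$ with exponents in $\Z_2$. In other words, there are finitely many $n_j\in\Z_2$ such that
$$
V=N\LL+\sum_{j\geq 1}n_j(\LL^j-\LL^{3j})
$$
has the same $\hat A$-class as $T\M$. The multiplicities of $V$ satisfy \eqref{shell}. Since no $B_{2i}$ vanishes, the difference $E=\ch(T\M)+1-\ch(V)$ is an odd polynomial in $x$.

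By condition (i), $K(\M)=\Z[\LL]/(\LL-1)^N$, so $E$ is a polynomial in $e^x-1$ over $\Z_2$. Let $c\,x^k$ be its term of lowest degree. Then $c\in\Z_2$ and $k$ is odd. If $k<n$, the vanishing of the coefficient of $x^{k+1}$ gives $ck/2\in\Z_2$, so $c$ is even. We can then remove this term by subtracting $\frac c2(e^x-e^{-x})Y^{(k-1)/2}$. This is a $\Z_2$-combination of the series $e^{jx}-e^{-jx}$, so \eqref{shell} is preserved. Repeating the step, we are left with a multiple of $x^n$.
\end{proof}

We fix such numbers $m_j$. The integers $j$ are the \textbf{formal weights} of $\M$, and the $m_j$ are their \textbf{multiplicities}. As is customary for $p$-adic measures \cite{W}, we consider separately the moments over the odd and the even weights:
$$
s_k=\sum_{j\ \mathrm{odd}}m_jj^k\quad(k\in\Z),\qquad\qquad z_k=\sum_{j\ \mathrm{even}}m_jj^k\quad(k\geq1).
$$
For odd $j$ put $a_j=(j^2-1)/8$, and let
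$$
\alpha=\sum_{j\ \mathrm{odd}}m_ja_j,\qquad\beta=\sum_{j\ \mathrm{odd}}m_jja_j .
$$
Then
\begin{equation}\label{basic}
C_1=s_1+z_1,\qquad s_2=N+8\alpha,\qquad \beta\equiv\alpha\pmod2 .
\end{equation}
Moreover, \eqref{shell} implies that for $b\geq1$
\begin{equation}\label{shell2}
\sum_{v(j)=b}m_jj\equiv0\pmod{2^{b+1}},\qquad\sum_{v(j)=b}m_jj^2\equiv0\pmod{2^{2b+3}} .
\end{equation}
In particular $4\mid z_1$ and $32\mid z_2$.

\subsection{The power series associated to the weights}
For $j\neq0$, the functions
$$
\theta_j=\frac{\tanh j\xi}{j\tanh\xi}\qquad\text{and}\qquad\rho_j=\frac{j\sinh2\xi}{\sinh2j\xi}
$$
are rational in $w$ and equal to $1$ at $w=0$. We identify them with their Taylor series. For instance
$$
g:=\theta_2=\frac{1+w}{1+2w}=1-w+2w^2-4w^3+\cdots\ \in\A_1 .
$$
Define
$$
\cL=\prod_j\theta_j^{-m_j},\qquad p_k=\sum_jm_jj^k\theta_j^k,\qquad q=\sum_jm_jj\,\theta_j^2,\qquad r=\sum_jm_j\rho_j .
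$$

\begin{exm}
For $\C P^n$ there is the single weight $j=1$, with multiplicity $N$. In this case $\cL=1$ and $p_k=q=r=N$.
\end{exm}

The following lemma measures the distance from this example.

\begin{lemma}\label{est}
We have
\begin{align*}
\cL&\in1+\tfrac83\alpha w+32\A_2,\\
p_1&\in s_1-\tfrac83\beta w+z_1g+32\A_3,\\
p_2&\in N+8\alpha\big(1-\tfrac23w\big)+z_2g^2+64\A_0,\\
q&\in s_1+z_1g^2+16\A_2,\\
r&\in N+8\alpha\A_0+z_2\A_0+64\A_0 .
\end{align*}
\end{lemma}
\begin{proof}
Let $w_b=\sinh^2(2^b\xi)$, so that $w_0=w$ and $w_{b+1}=4w_b(1+w_b)$. Then $w_1\in4\A_2\subset2\A_0$ and $\Z_2[[w_1]]\subset\A_0$. Moreover $w_2\in8\A_0$, and $w_b\in32\A_0$ for $b\geq3$.

\emph{Odd weights.} For $|j|=2k+1$, the formulas for the Chebyshev polynomials give
$$
\frac{\cosh j\xi}{\cosh\xi}=\sum_i\binom{k+i}{2i}(4w)^i,\qquad
S_j(w):=\frac{\sinh j\xi}{j\sinh\xi}=\sum_i\binom{k+i}{2i}\frac{(4w)^i}{2i+1}.
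$$
Here $\binom{k+1}2=a_j$. The difference of these two polynomials lies in $8w\Z_2[4w]$. So their quotient $\theta_j$ lies in the group $1+8w\Z_2[[4w]]$, which is closed under $\Z_2$-powers. Explicitly,
$$
\theta_j=1-\tfrac83a_jw+\Big(\tfrac{32}3a_j^2-\tfrac{64}5\tbinom{k+2}4\Big)w^2+\cdots .
$$
It follows that $\theta_j^2\in1+16w\Z_2[[4w]]$, and that its coefficient of $w^2$ is $\frac{256}9a_j^2-\frac{128}5\binom{k+2}4$. Also $\rho_j=1/S_j(w_1)$. Hence
$$
\theta_j\in1-\tfrac83a_jw+32\A_2,\quad \theta_j^2\in1-\tfrac{16}3a_jw+64\A_0,\quad\rho_j\in1-\tfrac43a_jw_1+64\A_0 .
$$
The contributions of the odd weights to $\cL,p_1,p_2,q,r$ therefore belong respectively to
\begin{gather*}
1+\tfrac83\alpha w+32\A_2,\qquad s_1-\tfrac83\beta w+32\A_2,\qquad N+8\alpha-\tfrac{16}3\alpha w+64\A_0,\\
s_1+16\A_1,\qquad N+8\alpha\A_0+64\A_0 .
\end{gather*}

\emph{Even weights.} Let $j=2^bi$, with $i$ odd and $b\geq1$. Then
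$$
\theta_j=g\,G_b\,\theta_i(w_b),\qquad\text{where } G_b=g(w_1)\cdots g(w_{b-1}).
$$
Here $G_1=1$ and $G_b\in1+w_1\Z_2[[w_1]]\subset1+4\A_2$. The last factor belongs to the group $1+8w_1\Z_2[[w_1]]\subset1+32\A_2$, and its square belongs to $1+64\A_2$. By \eqref{shell} the factors $gG_b$ cancel in $\cL$, so the even weights contribute a factor in $1+32\A_2$. By \eqref{shell2}, their contributions to $p_1$, $p_2$ and $q$ belong respectively to
$$
z_1g+32\A_3,\qquad z_2g^2+256\A_4,\qquad z_1g^2+32\A_4 .
$$
Note that $256\A_4\subset64\A_0$ and $32\A_4\subset16\A_2$. Finally,
$$
\rho_j=\frac{1}{S_i(w_{b+1})}\prod_{l=0}^{b-1}\frac1{1+2w_l},
$$
where the product belongs to $\A_0$ and depends only on $b$. By \eqref{shell}, the weights with $b\geq2$ contribute an element of $64\A_0$ to $r$. Those with $b=1$ contribute an element of $\big(32\sum_{v(j)=1} m_ja_{j/2}\big)\A_0+64\A_0$. The number in parentheses equals $\sum_{v(j)=1}m_jj^2$, which is congruent to $z_2$ modulo $128$.
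\end{proof}

To apply Lemma~\ref{loc} we need the first order behaviour of these series at $w=-1$. Put
$$
\Theta=s_1+3z_1\qquad\text{and}\qquad\Sigma=s_2-z_2 .
$$

\begin{lemma}\label{values}
Let $u=1+w$. Modulo $u^2$,
\begin{align*}
p_1&=s_{-1}-\tfrac13(\Theta-s_{-1})u, & p_2&=s_{-2}-\tfrac23(N-s_{-2})u,\\
q&=s_{-3}-\tfrac23(s_{-1}-s_{-3})u, & r&=N+\tfrac23(\Sigma-N)u,
\end{align*}
and $\cL=\cL(-1)\big(1+\frac13(\Sigma-N)u\big)$.
\end{lemma}
\begin{proof}
The series $\theta_j$ and $\rho_j$ converge on the closed unit disc to the corresponding rational functions, so we may compute with the latter. At $w=0$ we have
$$
\theta_j=1-\tfrac13(j^2-1)w+\cdots,\qquad\rho_j=1-\tfrac23(j^2-1)w+\cdots .
$$
The substitution $\xi\mapsto\xi+\pi\sqrt{-1}/2$ sends $w$ to $-1-w$ and $\rho_j$ to $(-1)^{j-1}\rho_j$. For odd $j$ it sends $j\theta_j$ to $1/(j\theta_j)$. Hence, modulo $u^2$,
$$
\rho_j=(-1)^{j-1}\big(1+\tfrac23(j^2-1)u\big),\qquad \theta_j=j^{-2}\big(1-\tfrac13(j^2-1)u\big)\quad\text{for $j$ odd}.
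$$
For even $j$ we have $\theta_j=g\,\theta_{j/2}(w_1)$, where $g=-u$ and $\theta_{j/2}(w_1)=1+\frac13(j^2-4)u$ modulo $u^2$. Summing over $j$ and using \eqref{shell} gives the first four formulas. In $\cL$ the factors $g$ cancel and the remaining factors are units of $\A_0$. Taking the logarithmic derivative gives the last formula.
\end{proof}

\section{Relations among the weights}\label{rel}

\subsection{The Hirzebruch genus near the signature}

\begin{prop}\label{relations}
The following relations hold, where the two congruences are modulo $2^{\,n-v(N)}$:
\begin{align}
\br{\cL}_{h-1}&=1,\label{R1}\\
\br{\cL\,p_1}_{h-1}&\equiv N,\label{R2}\\
\br{\cL\,(p_1^2-2p_1-p_2+2)}_{h-2}&=N^2-3N+2,\label{R3}\\
\br{\cL\,(p_1^3-3p_1p_2)}_{h-2}-\br{\frac{\cL\,r\,q}{1+w}}_{h-1}&\equiv N^3-3N^2 .\label{R4}
\end{align}
\end{prop}
\begin{proof}
Put $\xi=x/2$ and
$$
P=\prod_j(1+\sigma\tanh j\xi)^{m_j}=\exp\Big(\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\,\sigma^kt^kp_k\Big),
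$$
so that $\prod_j\Phi(j\xi)^{m_j}=(\xi/t)^N\cL P$.

The bundle $T\D$ is stably $T\M-\LL$, and the term $c\,x^n$ in \eqref{chT} vanishes on $\D$. So \eqref{sigma} and $\chi_y(\D)=\chi_y(\C P^{n-1})$ give
$$
\Res\;t^{-n}\,\frac{\cL P}{1+\sigma t}\,d\xi=\Res\;t^{-n}(1+\sigma t)^n\,d\xi .
$$
By \eqref{residue}, the coefficients of $\sigma^0$ and $\sigma^2$ are \eqref{R1} and \eqref{R3}. In the same way, $\chi_y(\M)=\chi_y(\C P^n)$ gives
$$
\Res\;t^{-N}\cL P\,d\xi+c\,(\log\Phi)^{(n)}(0)=\Res\;t^{-N}(1+\sigma t)^N\,d\xi .
$$
Let $T_k=\tanh^{(k)}(0)$. For odd $k$ we have $T_k=2^{k+1}(2^{k+1}-1)B_{k+1}/(k+1)$, so $v(T_k)=k-v(k+1)$. Since $\tanh^3=\tanh+\frac12\tanh''$, the coefficients of $\sigma$ and $\sigma^3$ in $(\log\Phi)^{(n)}(0)$ are $T_n$ and $\frac13(T_n+\frac12T_{n+2})$. Both are divisible by $2^{\,n-v(N)}$. We obtain \eqref{R2} and
\begin{equation}\label{R4a}
\br{\cL\,(p_1^3-3p_1p_2+2p_3)}_{h-2}\equiv N^3-3N^2+2N .
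\end{equation}

It remains to eliminate $p_3$. We have $t^2q=\sum_jm_jj^{-1}\tanh^2j\xi$, and so
$$
\frac{d}{d\xi}(t^2q)=2tp_1-2t^3p_3 .
$$
On the other hand,
$$
\frac{d}{d\xi}\log(t^{-N}\cL)=-\sum_j\frac{2jm_j}{\sinh2j\xi}=-\frac{r}{t(1+w)} .
$$
The derivative of the product $t^{-N}\cL\cdot t^2q$ has no residue. Therefore
$$
2\br{\cL p_3}_{h-2}=2\br{\cL p_1}_{h-1}-\br{\frac{\cL rq}{1+w}}_{h-1}.
$$
Together with \eqref{R2} and \eqref{R4a}, this proves \eqref{R4}.
\end{proof}

Note that the exponent $n-v(N)$ is always at least $4$, and is at least $26$ if $32\mid N$.

\subsection{The class $\cc_{n-1}$ in terms of the weights}
At an isolated fixed point of a circle action, the Chern classes of highest degree are expressed by the product of the weights and by their reciprocals. The same is true of formal weights, with a correction coming from the even ones. Let $\gamma=\prod_{j\ \mathrm{odd}}j^{m_j}$, and define $e_k,d_k\in\Z_2$ by
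$$
\prod_{j\ \mathrm{odd}}(1+\eta/j)^{m_j}=\sum_ke_k\eta^k,\qquad\prod_{j\ \mathrm{even}}(1+jx)^{m_j}=\sum_kd_kx^k .
$$

\begin{prop}\label{top}
We have $\gamma\equiv(-1)^{(s_1-N)/2}\,5^\alpha\pmod8$ and
$$
C_{n-1}\equiv\gamma\sum_{k=0}^{N-2}d_ke_{k+2}\pmod{2^N}.
$$
\end{prop}
\begin{proof}
The first claim follows from $j\equiv(-1)^{(j-1)/2}5^{a_j}\pmod 8$ for odd $j$.

By \eqref{chT}, $C_{n-1}$ is the coefficient of $x^{N-2}$ in $\prod_j(1+jx)^{m_j}$. Let
$$
F(\zeta)=\prod_{j\ \mathrm{odd}}\big(1+(j-1)\zeta\big)^{m_j}=\sum_iF_i\zeta^i,
$$
so that $2^i\mid F_i$. Then
$$
\prod_{j\ \mathrm{odd}}(1+jx)^{m_j}=\sum_iF_i\,x^i(1+x)^{N-i},\qquad \gamma\sum_ke_k\eta^k=\sum_iF_i\,(1+\eta)^{N-i}.
$$
For $0\leq k\leq N$, the coefficient of $x^{N-k}$ in the first series is $\sum_{i\leq N}F_i\binom{N-i}k$. By the second identity this is congruent to $\gamma e_k$ modulo $2^N$. Multiplying by $\sum_kd_kx^k$ gives the result.
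\end{proof}

\section{Exceptional pairs: non-existence results}\label{res}

\subsection{Divisibility by $32$}
In this step we only use the first three relations of Proposition~\ref{relations}. The way in which the signature enters is close to the work of Kitada and Nagura \cite{KN} on the first Pontrjagin class of homotopy projective spaces.

\begin{prop}\label{32}
For an exceptional pair, $4\mid\alpha$, $16\mid s_1$, $16\mid z_1$ and $32\mid N$.
\end{prop}
\begin{proof}
By Lemma~\ref{est} and \eqref{R1} we have $\frac83\alpha(h-1)\equiv0\pmod{32}$. Since $h$ is even, $4\mid\alpha$. Then $\beta$ is even, and Lemma~\ref{est} gives
$$
\cL\equiv1\pmod{32},\qquad p_2\equiv N\pmod{32},\qquad p_1\equiv s_1+z_1g\pmod{16}.
$$
Modulo $4$ we have $\br{g}_m\equiv1-m+m(m-1)=(m-1)^2$. So $\br{g}_{h-1}$ is divisible by $4$ and $\br{g}_{h-2}$ is odd. Since $4\mid z_1$, relation \eqref{R2} gives $s_1\equiv N\pmod{16}$.

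Thus $p_1-1\equiv n+z_1g\pmod{16}$, and
$$
(p_1-1)^2\equiv n^2+z_1g\,(2n+z_1g)\pmod{32}.
$$
Relation \eqref{R3} says that $\br{(p_1-1)^2}_{h-2}\equiv n^2\pmod{32}$. As $\br{g(2n+z_1g)}_{h-2}\equiv2\pmod4$, we conclude that $16\mid z_1$.

By \eqref{exc} and \eqref{basic}, $N/2=s_1+z_1\equiv N\pmod{16}$. Hence $32\mid N$, and then $16\mid s_1$.
\end{proof}

\subsection{Divisibility by $128$}

\begin{thm}\label{128}
For an exceptional pair, $128\mid N$.
\end{thm}
\begin{proof}
Suppose not. By Proposition~\ref{32}, $v(N)$ is $5$ or $6$. Put
$$
\varepsilon=\min\{v(N),v(s_1)\},\qquad\text{so that}\quad4\leq\varepsilon\leq6 .
$$
Proposition~\ref{32} and Lemma~\ref{est} give
\begin{equation}\label{sizes}
\cL-1\in32\A_2,\qquad p_1\in16\A_1,\qquad p_2\in32\A_2,\qquad q\in16\A_2 .
\end{equation}
Since $s_1+z_1=N/2$, we also have
\begin{equation}\label{Theta}
\Theta=\tfrac32N-2s_1 ,
\end{equation}
and in particular $16\mid\Theta$.

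\medskip
\textbf{Step 1: Linear relations.} In this step we compute modulo $8N$, which divides $2^9$ in $\Z_2$. By \eqref{R1}, \eqref{sizes} and Lemma~\ref{loc}, $\cL(-1)\equiv1$. In \eqref{R2} we may replace $\cL$ by $1$, and then Lemmas~\ref{loc} and \ref{values} give
\begin{equation}\label{L1}
s_{-1}\equiv N\pmod{8N}.
\end{equation}
In \eqref{R3} we may drop the product $(\cL-1)(p_1^2-2p_1-p_2)$. So the series
$$
f=p_1^2-2p_1-p_2+2(\cL-1)\in32\A_2
$$
satisfies $f(-1)-f'(-1)\equiv-3N$. The term $p_1^2$ contributes a multiple of $16s_{-1}$, which is negligible. By Lemma~\ref{values} we get
$$
-\tfrac23(\Theta+2s_{-1})-\tfrac13(s_{-2}+2N)-\tfrac23(\Sigma-N)\equiv-3N .
$$
Using \eqref{Theta} and \eqref{L1}, this becomes
\begin{equation}\label{L2}
2\Sigma\equiv4s_1+2N-s_{-2}\pmod{8N}.
\end{equation}

\medskip
\textbf{Step 2: The relation given by $\cc_1\cc_{n-1}$.} Let $4\leq\delta\leq v(N)$, and suppose that $2^\delta$ divides $s_{-k}$ for all $k\geq1$. We claim that
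\begin{equation}\label{claim}
s_{-2}\equiv2N\pmod{2^{\delta+3}},\qquad\text{and even modulo $2^{\delta+4}$ if $64\mid z_2$.}
\end{equation}
By Newton's identities, $v(e_k)\geq\delta-v(k)$ for $k\geq1$. We also have $v(d_k)\geq k$, $d_1=z_1$ and $2d_2=z_1^2-z_2$. Since $k-v(k+2)\geq3$ for $k\geq3$, the product $d_ke_{k+2}$ is divisible by $2^{\delta+3}$ for $k=1$ and for $k\geq3$. For $k=2$ it is divisible by $2^{\delta+2}$, and by $2^{\delta+3}$ if $64\mid z_2$. Hence Proposition~\ref{top} and \eqref{exc} give
$$
2N(N-1)\equiv2\gamma e_2=\gamma\,(s_{-1}^2-s_{-2})
$$
with the moduli in \eqref{claim}. Now $\gamma\equiv1\pmod8$ by Propositions~\ref{top} and \ref{32}, while $N^2$ and $s_{-1}^2$ are divisible by $16N$. This proves the claim.

For odd $j$ we have $j^{-2i}\equiv1-8ia_j\pmod{64}$, so that
\begin{equation}\label{neg}
s_{-2i}\equiv N-8i\alpha,\qquad s_{1-2i}\equiv s_1-8i\beta\pmod{64}.
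\end{equation}
Thus we may take $\delta=4$, and we obtain $s_{-2}\equiv2N\pmod{128}$. On the other hand $j^{-2}\equiv1+56a_j\pmod{128}$, so $56\alpha\equiv N\pmod{128}$. Therefore
\begin{equation}\label{al}
v(8\alpha)=v(N)\qquad\text{and}\qquad s_2=N+8\alpha\equiv0\pmod{2N}.
\end{equation}
By \eqref{L1} and \eqref{neg}, $2^\varepsilon$ divides $8\beta$. Then \eqref{neg} shows that $2^\varepsilon$ divides all the $s_{-k}$, so we may take $\delta=\varepsilon$. From \eqref{claim} and \eqref{L2} we get
\begin{equation}\label{Sig}
2\Sigma\equiv4s_1\pmod{2^{\varepsilon+3}}.
\end{equation}
Together with \eqref{al}, this shows that $z_2=s_2-\Sigma$ is divisible by $2^{\varepsilon+1}$. Lemma~\ref{est} now yields
\begin{equation}\label{sizes2}
p_2\in2^\varepsilon\A_0\qquad\text{and}\qquad r\in2^\varepsilon\A_0 .
\end{equation}
We also obtain
\begin{equation}\label{sTheta}
s_{-2}\,\Theta\equiv2N\Theta\pmod{2^{2\varepsilon+3}}.
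\end{equation}
Indeed, if $\varepsilon<v(N)$, then $v(\Theta)\geq\varepsilon$ and the first part of \eqref{claim} suffices. If $\varepsilon=v(N)$, then $v(\Theta)=\varepsilon-1$ and $64\mid z_2$, so the second part applies.

\medskip
\textbf{Step 3: A quadratic relation.} We now evaluate \eqref{R4} modulo $2^{2\varepsilon+3}$. By \eqref{sizes} and \eqref{sizes2},
$$
p_1^3-3p_1p_2\in2^{\varepsilon+4}\A_1\qquad\text{and}\qquad rq\in2^{\varepsilon+4}\A_2 ,
$$
where we used $2^{12}\A_3\subset2^{11}\A_1$. Since $\varepsilon+9\geq2\varepsilon+3$, we may replace $\cL$ by $1$. The errors in Lemma~\ref{loc} are multiples of $2^{\varepsilon+4}h$, hence of $2^{2\varepsilon+3}$. By Lemma~\ref{values}, the expression $f(-1)-f'(-1)$ equals
$$
s_{-1}^2\Theta\quad\text{for }f=p_1^3,\qquad\qquad\tfrac13s_{-2}\Theta+\tfrac23Ns_{-1}\quad\text{for }f=p_1p_2,
$$
and $(rq)'(-1)=\frac23(\Sigma s_{-3}-Ns_{-1})$. So \eqref{R4} reads
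$$
s_{-1}^2\Theta-s_{-2}\Theta-\tfrac43Ns_{-1}-\tfrac23\Sigma s_{-3}\equiv N^3-3N^2 .
$$
The terms $s_{-1}^2\Theta$ and $N^3$ are divisible by $16N^2$. Using \eqref{L1} we are left with
$$
3s_{-2}\Theta+2\Sigma\, s_{-3}\equiv5N^2\pmod{2^{2\varepsilon+3}}.
$$
We substitute \eqref{sTheta}, \eqref{Theta} and \eqref{Sig}, recalling that $2^\varepsilon\mid s_{-3}$, and divide by $4$. The result is
\begin{equation}\label{quad}
N^2-3Ns_1+s_1s_{-3}\equiv0\pmod{2^{2\varepsilon+1}}.
\end{equation}

\medskip
\textbf{Step 4: Conclusion.} We have
\begin{equation}\label{second}
s_1-2s_{-1}+s_{-3}=\sum_{j\ \mathrm{odd}}m_j\frac{(j^2-1)^2}{j^3}=64\sum_{j\ \mathrm{odd}}m_j\frac{a_j^2}{j^3}\equiv64\alpha\equiv0\pmod{128}.
\end{equation}
So $s_{-3}\equiv2N-s_1\pmod{128}$. Since $v(128s_1)\geq\varepsilon+7\geq2\varepsilon+1$, relation \eqref{quad} becomes
$$
N^2-Ns_1-s_1^2\equiv0\pmod{2^{2\varepsilon+1}}.
$$
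Write $N=2^\varepsilon A$ and $s_1=2^\varepsilon B$. By the definition of $\varepsilon$, at least one of $A$ and $B$ is odd. Then $A^2-AB-B^2$ is odd, which is a contradiction.
\end{proof}

\begin{rmk}\label{limit}
The assumption $v(N)\leq6$ is essential to this proof. When $128\mid N$, the sum \eqref{second} is no longer negligible in \eqref{quad}, and our estimates no longer allow us to discard $\cL-1$. We have used only four coefficients of the expansions at $y=1$. We do not know whether the remaining ones exclude exceptional pairs in every dimension.
\end{rmk}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $128$ does not divide $n+1$, then $(\M,\D)$ is not exceptional by Theorem~\ref{128}. Hence $C_1=n+1$ by Proposition~\ref{dich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
By Lemma~\ref{cell}, the line bundle $\mathcal{O}(\D)$ is ample and Theorem~\ref{thmA} applies. Thus $\cc_1(\M)=(n+1)\,\cc_1(\mathcal{O}(\D))$. The theorem of Kobayashi and Ochiai gives $(\M,\mathcal{O}(\D))\cong(\C P^n,\mathcal{O}(1))$. So $\D$ is a hyperplane and $\M\setminus\D\cong\C^n$. The corollary follows because $n+1$ is not divisible by $128$ when $n\leq126$.
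\end{proof}

\begin{thebibliography}{GaS}

\bibitem[Ad]{Ad} J.~F. Adams, \emph{On the groups $J(X)$. II}, Topology \textbf{3} (1965), 137--171.

\bibitem[AW]{AW} J.~F. Adams and G.~Walker, \emph{On complex Stiefel manifolds}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 81--103.

\bibitem[AS]{AS} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators. III}, Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem[De]{De} O.~Debarre, \emph{Cohomological characterizations of the complex projective space}, arXiv preprint, 2015.

\bibitem[F]{F} T.~Fujita, \emph{On topological characterizations of complex projective spaces and affine linear spaces}, Proc. Japan Acad. Ser. A \textbf{56} (1980), 231--234.

\bibitem[GaS]{GaS} E.~Gathercole and B.~Simeonov, \emph{On the symplectic cohomology of orbifold divisor complements}, arXiv:2611.14449.

\bibitem[GS]{GS} L.~Godinho and S.~Sabatini, \emph{New tools for classifying Hamiltonian circle actions with isolated fixed points}, arXiv:1206.3195.

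\bibitem[Hi]{Hi} F.~Hirzebruch, \emph{Topological methods in algebraic geometry}, third edition, Springer, 1966.

\bibitem[KN]{KN} Y.~Kitada and M.~Nagura, \emph{On the first Pontrjagin classes of homotopy complex projective spaces}, arXiv preprint.

\bibitem[KO]{KO} S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[LZ]{LZ} C.~Li and Z.~Zhou, \emph{K\"ahler compactification of $\C^n$ and Reeb dynamics}, arXiv preprint, 2024.

\bibitem[LP]{LP} P.~Li and T.~Peternell, \emph{Compactification of homology cells, Fujita's conjectures and the complex projective space}, arXiv preprint, 2025.

\bibitem[LW]{LW} A.~S. Libgober and J.~W. Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. \textbf{32} (1990), 139--154.

\bibitem[P]{P} T.~Peternell, \emph{Compactifications of $\C^n$ and the complex projective space}, arXiv preprint, 2024.

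\bibitem[V]{V} A.~Van de Ven, \emph{Analytic compactifications of complex homology cells}, Math. Ann. \textbf{147} (1962), 189--204.

\bibitem[W]{W} L.~C. Washington, \emph{Introduction to cyclotomic fields}, second edition, Springer, 1997.

\end{thebibliography}

\end{document}
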